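# Optimal maximum likelihood estimation in the hypergraph β-model without bounded parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandy and Bhattacharya found the convergence rates of the maximum likelihood estimator (MLE) in the hypergraph β-model when the parameters are bounded, which forces the hypergraph to be dense with comparable degrees. We prove finite-sample upper and lower bounds on the sup-norm error for arbitrary parameters. The bounds match on a large class, which includes all models whose edge probabilities stay away from 1, at any sparsity and any degree heterogeneity. On this class they give a necessary and sufficient condition for uniform consistency, and they show that the MLE is locally rate-optimal at each parameter. For graphs with arbitrary parameters of size $O(\log n)$, the bounds match up to logarithmic factors. We also obtain optimal $\ell_2$ rates and a sharp threshold for existence of the MLE.

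## 1. The model and previous results

Fix $s\ge2$ and let $n\ge s+1$. An *edge* is an $s$-subset $e$ of $[n]$. For $x\in\mathbb R^n$ put $x_e=\sum_{v\in e}x_v$. We write $\mathbf 1_e$ and $\mathbf 1_v$ for indicator vectors and $\mathbf 1$ for the all-ones vector. Let $\psi(t)=1/(1+\exp(-t))$.

In the $s$-uniform β-model [1, 10], the edge indicators $X_e$ are independent Bernoulli variables with means $p_e=\psi(\beta_e)$ and variances $w_e=\psi'(\beta_e)$. The degree vector, its mean and the Fisher information are
$$d=\sum_eX_e\mathbf 1_e,\qquad \mu=\mu(\beta)=\sum_ep_e\mathbf 1_e,\qquad \Sigma=\sum_ew_e\mathbf 1_e\mathbf 1_e^\top .$$
The vectors $\mathbf 1_e$ span $\mathbb R^n$, so $\Sigma$ is positive definite. The MLE $\hat\beta$ is the unique solution of $\mu(\hat\beta)=d$, if there is one. Otherwise we count its error as infinite. The layers of the layered model in [8] are independent and have separate parameters, so all our results apply to each layer.

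The best previous results known to us are the following.

* **Bounded parameters.** Nandy and Bhattacharya [8], extending Chatterjee, Diaconis and Sly [1], assume $\|\beta\|_\infty\le M$ with $M$ fixed. They prove $\|\hat\beta-\beta\|_\infty\lesssim\sqrt{\log n/n^{s-1}}$ and $\|\hat\beta-\beta\|_2\lesssim n^{1-s/2}$, and show that these rates are minimax over the box.

* **Sparse hypergraphs.** Vojnović and Wang [13] prove that the MLE exists with high probability if all $p_e\in[\epsilon,1-\epsilon]$ and $\epsilon\ge C_s\log n/n^{s-1}$. This is sharp up to the constant. For the MLE constrained to $[-b,b]^n$, they bound the mean squared error per coordinate by $O(\psi'(sb)^{-2}n^{1-s})$.

* **Graphs, penalized MLE.** For $s=2$ and a small ridge penalty, Shao et al. [9] obtain sup-norm error $O(\sqrt{D_{\max}\log n}/(nw_{\min}))$ when $D_{\max}^3\log n\ll(nw_{\min})^4$. Here $D_{\max}=\max_v\Sigma_{vv}$. They refine this in a two-valued model.

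* **Graphs, cycle counts.** Let $s=2$, $\theta_v=\exp\beta_v$ and $\theta_{\max}\to0$. Feng, Jin, Tian and Yan [4] give an estimator that is optimal for a single coordinate. Their sup-norm theorem requires $\theta_{\min}^2\|\theta\|_1\gg\sqrt{\log n}$, which forces all expected degrees to be $\gg n^{1/3}$.

We know of no sup-norm rate for $s\ge3$ beyond bounded parameters. Even for graphs, we know of no necessary and sufficient condition for uniform consistency under general heterogeneity.

## 2. New results

Put $D_v=\Sigma_{vv}$, with increasing rearrangement $D_{(1)}\le\dots\le D_{(n)}$. Let $\rho_v=(\Sigma^{-1})_{vv}$ be the Cramér–Rao variance, and let $\rho=\max_v\rho_v$. Define
$$r^2=\rho+\max_k\frac{\log(k+1)}{D_{(k)}},\qquad \Phi(\varepsilon)=\exp(-\varepsilon^2/\rho)+\sum_v\exp(-\varepsilon^2D_v),\qquad Z=\Sigma^{-1}(d-\mu).$$
The vector $Z$ has covariance $\Sigma^{-1}$. Since $\rho_v\ge1/D_v$, we have $\rho\le r^2\le\rho(1+\log(n+1))$.

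Call a vertex $v$ *light* if $\beta_e\le0$ for all $e\ni v$, and *heavy* if $\beta_e\ge0$ for all $e\ni v$. Consider partitions of $[n]$ in which each class is entirely light, entirely heavy, or has its values $\beta_v$ in an interval of length 1. The **number of levels** $m=m(\beta)$ is the least number of classes in such a partition. Clearly $m\le2\|\beta\|_\infty+1$. Lemma 7 shows that, for $M\geq0$,
$$m\le M+s+1\quad\text{whenever}\quad\max_e\beta_e\le M.\tag{1}$$
Thus $m$ is bounded when the edge probabilities stay away from 1. It is also bounded when the $\beta_v$ lie within $O(1)$ of boundedly many arbitrary values, as in two-level sparse β-models (cf. [2]).

**Theorem 1 (upper bound).** There are constants $c,C>0$, depending only on $s$, such that the following holds for every $\beta\in\mathbb R^n$. Put $\kappa=Cm$ if $s=2$ and $\kappa=C^m$ if $s\ge3$.

(a) If $\|Z\|_\infty\le1/(4s^2\kappa)$, then the MLE exists and $\|\hat\beta-\beta-Z\|_\infty\le4s^2\kappa\|Z\|_\infty^2$.

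(b) For $0<\varepsilon\le c/\kappa$,
$$P_\beta(\|\hat\beta-\beta\|_\infty>\varepsilon)\le Cm\exp(-c\varepsilon^2/\rho)+2\sum_v\exp(-c\varepsilon^2D_v).$$

**Theorem 2 (lower bound).** For every $\beta\in\mathbb R^n$, every $0<\varepsilon\le1$ and every estimator $\tilde\beta$,
$$\sup_{\|\beta'-\beta\|_\infty\le2\varepsilon}P_{\beta'}(\|\tilde\beta-\beta'\|_\infty\ge\varepsilon)\ge\tfrac18\min\{1,\Phi(C\varepsilon)\},$$
where $C$ depends only on $s$.

In asymptotic statements, $\beta$ depends on $n$.

**Corollary 3.** Suppose $m=O(1)$, and let $\mathcal N=\{\beta':\|\beta'-\beta\|_\infty\le1\}$. The following are equivalent:

1. $r\to0$.
2. The MLE is sup-norm consistent uniformly over $\mathcal N$.
3. Some estimator is sup-norm consistent uniformly over $\mathcal N$.

In that case the MLE has sup-norm error $O_P(r)$ uniformly over $\mathcal N$, and no estimator has error $o_P(r)$ uniformly over $\mathcal N$.

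**Corollary 4 (graphs).** Let $s=2$ and $\|\beta\|_\infty=O(\log n)$. If $\rho\log^3n\to0$, then
$$\|\hat\beta-\beta\|_\infty=O_P\big(r+\sqrt{\rho\log\log n}\big)=o_P(1).$$

By Theorem 2, the condition $\rho\to0$ is necessary for consistency uniformly over $\mathcal N$, and this rate is optimal within a factor $\sqrt{\log\log n}$.

The rates can be made explicit. Call $\beta$ **$K$-unsaturated** if
$$\sum_e\exp(\beta_e)\,x_e^2\le K\sum_ew_ex_e^2\qquad\text{for all }x\in\mathbb R^n.$$
Since $\exp(\beta_e)=w_e/(1-p_e)^2$, this holds with $K=\eta^{-2}$ whenever $\max_ep_e\le1-\eta$. It also allows some $p_e$ to tend to 1, as in the power-law example below.

Let $\mu_{(1)}\le\dots\le\mu_{(n)}$ be the ordered expected degrees. Let $\nu=\min_v\sum_{e\not\ni v}p_e$ be the expected number of present edges that avoid the vertex of largest expected degree.

**Theorem 5 (explicit rates).** Let $\beta$ be $K$-unsaturated with $K$ fixed. All constants here depend only on $s$ and $K$.

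(a) Theorem 1 holds with $m$ replaced by 1, and the conclusions of Corollary 3 hold.

(b) We have $\rho_v\asymp1/\mu_v+1/\nu$ and
$$r^2\asymp\frac1\nu+\max_k\frac{\log(k+1)}{\mu_{(k)}},\qquad V:=\operatorname{tr}\Sigma^{-1}\asymp\frac n\nu+\sum_v\frac1{\mu_v}.$$

(c) Suppose $r\to0$. Then $\|\hat\beta-\beta-Z\|_2=o_P(\sqrt V)$, and hence $\|\hat\beta-\beta\|_2=O_P(\sqrt V)$. Moreover $(\hat\beta_v-\beta_v)/\sqrt{\rho_v}\Rightarrow N(0,1)$ for any $v=v_n$ with $\rho_v\gtrsim V/n$.

(d) If $r\le1$, every estimator satisfies $\sup_{\|\beta'-\beta\|_\infty\le r}P_{\beta'}(\|\tilde\beta-\beta'\|_2^2\ge cV)\ge c$.

**Theorem 6 (sharp existence threshold).** Suppose $\|\beta-b_n\mathbf 1\|_\infty=O(1)$, where $b_n\le0$ and $\bar\mu:=n^{s-1}\exp(sb_n)\to\infty$. Then, with probability $1-o(1)$, the MLE exists if and only if there is no isolated vertex. In particular, if all $p_e=p$ and $p\binom{n-1}{s-1}=\log n+t$ with $t$ fixed, the probability of existence tends to $\exp(-\exp(-t))$.

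### Examples

*Comparable degrees.* In the setting of Theorem 6, $\mu_v\asymp\bar\mu$ and $\nu\asymp n\bar\mu$. So uniform consistency holds exactly when $\bar\mu\gg\log n$, and the optimal rates are $\sqrt{\log n/\bar\mu}$ in $\ell_\infty$ and $\sqrt{n/\bar\mu}$ in $\ell_2$. The rates of [8] are the case $b_n=0$.

*Power laws.* Let $\exp\beta_v=\theta_v=\theta_n(n/v)^\alpha$, with fixed $0\le\alpha<1$ and $\theta_1\theta_n^{s-1}\le1$. This covers every degree exponent above 2. We show in Section 6 that $\beta$ is unsaturated. Hence uniform consistency holds exactly when $\mu_{(1)}\gg\log n$, and the optimal rate is $\sqrt{\log n/\mu_{(1)}}$. For $s=2$, the condition of [9] requires $\mu_{(1)}\gg n^{3\alpha}\log n$.

*A hub.* Let $s=3$, $\beta_1=2\log n$, and $\beta_v=-\log n$ for $v>1$. All expected degrees are at least $(n-2)/2$, but $\nu=O(1)$. So large degrees alone do not make uniformly consistent estimation possible.

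### Method

The proof rests on a bound for the weighted least-squares operator
$$Ty=\Sigma^{-1}\sum_ew_e\,y(e)\,\mathbf 1_e ,$$
where $y$ is a real function on edges. We show that $\|T\|_{\infty\to\infty}\le\kappa$, however ill-conditioned $\Sigma$ is. Bounds on such operators that are uniform in the weights are classical [11], but they depend on the design matrix. Ours does not depend on $n$.

The passage from a linear bound to the MLE is a standard fixed-point argument. Compare [14], and [3, 6] for the Bradley–Terry model.

## 3. The structure of the Fisher information

Given a partition of $[n]$ into $m$ classes, the *type* $\tau(e)$ of an edge is the multiset of the classes of its vertices. An **$(m,K)$-envelope** is a family of weights $\bar w_e=\omega(\tau(e))\prod_{v\in e}\lambda_v$, with $\omega$ and $\lambda$ positive, such that
$$w_e\le\bar w_e\ \text{ for all }e,\qquad\sum_e\bar w_ex_e^2\le Kx^\top\Sigma x\ \text{ for all }x.$$
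A $K$-unsaturated $\beta$ has the $(1,K)$-envelope $\bar w_e=\exp\beta_e$.

**Lemma 7.** Every $\beta$ has an $(m(\beta),K)$-envelope with $K=4\exp(s)$ and $\bar w_e\le Kw_e$ for all $e$. Also, (1) holds.

*Proof.* Take an optimal partition and assign each class one of the three kinds. Put $\lambda_v=\exp\beta_v$ on light classes, $\lambda_v=\exp(-\beta_v)$ on heavy classes, and $\lambda_v=1$ on the others.

Let $f(e)=\exp(-|\beta_e|)/\prod_{v\in e}\lambda_v$. Exchanging a vertex of $e$ for another vertex of its class leaves $f$ unchanged if the class is light or heavy. Otherwise it changes $\log f$ by at most 1. Two edges of the same type differ by at most $s$ such exchanges. Take $\omega(\tau)=\max_{\tau(e)=\tau}f(e)$ and use $\frac14\exp(-|t|)\le\psi'(t)\le\exp(-|t|)$.

For (1), order the vertices so that $\beta_1\ge\dots\ge\beta_n$. Make $1,\dots,s-1$ singleton classes. The vertices $v\ge s$ with $\beta_v\le\beta_s-M$ are light and form one class. The remaining values lie in $(\beta_s-M,\beta_s]$ and need at most $\lceil M\rceil$ classes. ∎

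From now on we fix an $(m,K)$-envelope. Constants $c,C$ depend only on $s$ and $K$ and may change from line to line.

**Groups.** Split each class with at most $s+1$ vertices into singletons. Split each larger class into $s+1$ groups by Graham's greedy rule [5]: take its vertices in decreasing order of $\lambda_v$, and add each to a group of currently least mass $\Lambda_G=\sum_{v\in G}\lambda_v$. Then
$$|G|\ge2\ \Longrightarrow\ \Lambda_G\le2\Lambda_{G'}\text{ for each of the $s+1$ groups $G'$ in the class of }G.\tag{2}$$
Indeed, if $v$ was the last vertex added to $G$, then $\lambda_v\le\Lambda_G-\lambda_v\le\Lambda_{G'}$. The total number $q$ of groups satisfies $s+1\le q\le(s+1)m$.

The numbers $\pi_v=\lambda_v/\Lambda_G$, $v\in G$, form a probability distribution on $G$. Write $\bar x_G$, $\operatorname{Var}_G(x)$ and $\|x\|_G$ for the mean, variance and $L^2$ norm of $x$ under this distribution. Put
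$$[x]=\max_G\sum_{v\in G}\pi_v|x_v|,\qquad\|x\|_*=\max_G\|x\|_G .$$
Then $[x]\le\|x\|_*\le\|x\|_\infty$.

**Blocks.** The *block* of an edge is the multiset of the groups of its vertices. We consider only blocks of actual edges, and write $e\sim B$ if $e$ has block $B$. A block is *simple* if no group is repeated. Every set of $s$ distinct groups is a simple block. Define
$$\Omega_B=\omega(\tau(B))\prod_{G\in B}\Lambda_G,\qquad\Omega_G=\sum_{B\ni G,\ B\text{ simple}}\Omega_B ,$$
where $\tau(B)$ is the common type of the edges in $B$ and the product counts multiplicities.

For each occurrence of a group in $B$, draw an independent vertex from that group with law $\pi$. Let $I_B\in\mathbb R^n$ be the sum of the indicator vectors of the drawn vertices. If $e\sim B$, then $P(I_B=\mathbf 1_e)\ge\prod_{v\in e}\pi_v=\bar w_e/\Omega_B$. Hence, for $F\ge0$,
$$\sum_{e\sim B}\bar w_eF(\mathbf 1_e)\le\Omega_B\,EF(I_B),\quad\text{with equality if $B$ is simple.}\tag{3}$$

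**Lemma 8.** Let $N$ be a seminorm on $\mathbb R^n$, let $j\in\{1,2\}$, and put $N_j(B)=(EN(I_B)^j)^{1/j}$. Then
$$\sum_B\Omega_BN_j(B)\le C\sum_{B\text{ simple}}\Omega_BN_j(B).$$
Also, $\sum_{B\ni G}\Omega_B\le C\Omega_G$ for every group $G$.

*Proof.* Let $B=\{G,G\}+B_0$ be a block that is not simple. Then $|G|\ge2$, and $B$ contains at most $s-1$ distinct groups. So the class of $G$ has two groups $G',G''$ that do not occur in $B$. Put
$$B_1=\{G,G'\}+B_0,\qquad B_2=\{G,G''\}+B_0,\qquad B_3=\{G',G''\}+B_0 .$$
These are blocks of the same type as $B$, each with more distinct groups than $B$. By (2), $\Omega_{B_i}\ge\Omega_B/4$.

Use common draws for $B_0$, $G'$ and $G''$, and use one of the two draws from $G$ in each of $B_1$ and $B_2$. This gives a coupling with $I_B=I_{B_1}+I_{B_2}-I_{B_3}$. Thus $N_j(B)\le\sum_iN_j(B_i)$.

After at most $s-1$ iterations, $\Omega_BN_j(B)\le12^{s-1}\Omega_{B'}N_j(B')$ for some simple $B'$ of the same type. Each type has at most $(s+1)^s$ blocks, which proves the first claim. For the second, iterate only the step $B\mapsto B_1$, which retains every group of $B$. ∎

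**Lemma 9.** For every $x\in\mathbb R^n$, every group $G$ and every $v\in G$,
$$D_v\asymp\pi_v\Omega_G,\qquad\sum_{u\ne v}\Sigma_{uv}|x_u|\le CD_v[x],\tag{4}$$
$$|x_v|\le|(\Sigma x)_v|/D_v+C[x].\tag{5}$$
Moreover,
$$Kx^\top\Sigma x\ge\sum_{B\text{ simple}}\Omega_B\Big(\sum_{G\in B}\bar x_G\Big)^2+\sum_G\Omega_G\operatorname{Var}_G(x).\tag{6}$$

*Proof.* The envelope inequality at $\mathbf 1_v$, together with (3), gives $KD_v\ge\sum_{e\ni v}\bar w_e\ge\pi_v\Omega_G$. Next fix $v$ and sum over the other $s-1$ vertices in each block, as in (3). This gives
$$\sum_{u\ne v}\Sigma_{uv}|x_u|\le\sum_{e\ni v}\bar w_e\sum_{u\in e\setminus v}|x_u|\le(s-1)[x]\,\pi_v\sum_{B\ni G}\Omega_B\le C\pi_v\Omega_G[x].$$
For $x=\mathbf 1$ the left side is $(s-1)D_v$. This proves (4), and (5) follows. For (6), keep only the simple blocks in $\sum_e\bar w_ex_e^2$, and use (3) and independence. ∎

## 4. The bound on the least-squares operator

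We write $|\cdot|$ for the Euclidean norm on $\mathbb R^k$. The next lemma combines Lewis's change of position [7] with integrality.

**Lemma 10.** Let finitely many nonzero vectors $b_i\in\mathbb Z^k$ span $\mathbb R^k$. Let $\Omega_i>0$ and $S_0=\sum_i\Omega_ib_ib_i^\top$. Then there is a $k\times k$ matrix $J$ with
$$\sum_i\Omega_i|Jb_i|=k\qquad\text{and}\qquad|\det J|\det S_0\ge1.$$

*Proof.* The function $\sum_i\Omega_i|Jb_i|-\log|\det J|$ attains its minimum over invertible $J$, because its first term is a norm in $J$. At a minimizer, differentiate along $(I+tA)J$ for every matrix $A$. This yields
$$\sum_i\Omega_i\frac{(Jb_i)(Jb_i)^\top}{|Jb_i|}=I.$$
Taking traces gives the first claim.

For a set $Q$ of $k$ indices, let $b_Q$ be the matrix with columns $b_i$, $i\in Q$, and let $\Omega_Q=\prod_{i\in Q}\Omega_i$. By the Cauchy–Binet formula and Hadamard's inequality,
$$1=\sum_Q\Omega_Q\frac{\det(Jb_Q)^2}{\prod_{i\in Q}|Jb_i|}\le|\det J|\sum_Q\Omega_Q|\det b_Q| .$$
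Since $\det b_Q$ is an integer, the last sum is at most $\sum_Q\Omega_Q(\det b_Q)^2=\det S_0$. ∎

For a function $y$ on edges put $\|y\|_\circ^2=\max_B\Omega_B^{-1}\sum_{e\sim B}\bar w_ey(e)^2$. By (3), $\|y\|_\circ\le\|y\|_\infty$.

**Proposition 11.** We have $\|Ty\|_*\le C^m\|y\|_\circ$ and $\|Ty\|_\infty\le C^m\|y\|_\infty$.

*Proof.* Let $x=Ty$. We restrict the equation for $x$ to a subspace of dimension $O(m)$, chosen so that it contains $x$.

*Step 1: restriction.* Let $H$ be the $n\times k$ matrix with the following columns:

* the indicator $\mathbf 1_G$ of each group;
* for each group with $\operatorname{Var}_G(x)>0$, the vector equal to $(x_v-\bar x_G)/\sqrt{\operatorname{Var}_G(x)}$ on $G$ and to zero elsewhere.

Then $3\le k\le2(s+1)m$, and $x=H\xi$ with $|\xi|^2=\sum_G\|x\|_G^2$. Put $a_e=H^\top\mathbf 1_e$ and $S=H^\top\Sigma H=\sum_ew_ea_ea_e^\top$. Then
$$S\xi=\sum_ew_e\,y(e)\,a_e .$$

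*Step 2: a determinant bound.* For each simple block $B$, let $b_B\in\{0,1\}^k$ mark the columns $\mathbf 1_G$ with $G\in B$, and give it weight $\Omega_B$. For each group with $\operatorname{Var}_G(x)>0$, let $b_G$ be the unit vector marking its second column, and give it weight $\Omega_G$. These vectors span $\mathbb R^k$ because $q\ge s+1$.

Let $S_0$ and $J$ be as in Lemma 10 for this family. Inequality (6), applied on the range of $H$, says that $KS\succeq S_0$. Hence
$$|\det(JS)|\ge K^{-k}.\tag{7}$$

*Step 3: a norm bound.* Let $N(z)=|JH^\top z|$. For simple $B$ we have $H^\top I_B=b_B+\sum_{G\in B}\eta_Gb_G$, where the $\eta_G$ are random with $E\eta_G^2=1$ and groups of zero variance are omitted. So $N_2(B)\le|Jb_B|+\sum_{G\in B}|Jb_G|$.

Lemma 10 now gives $\sum_{B\text{ simple}}\Omega_BN_2(B)\le k$, and Lemma 8 gives $\sum_B\Omega_BN_2(B)\le Ck$. By Cauchy–Schwarz in each block and (3), every function $g$ on edges satisfies
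$$\sum_ew_e|g(e)|\,|Ja_e|\le\|g\|_\circ\sum_B\Omega_BN_2(B)\le Ck\|g\|_\circ .\tag{8}$$

*Step 4: conclusion.* Taking $g=y$ in (8) gives $|JS\xi|\le Ck\|y\|_\circ$.

Now take $g(e)=|a_e|$. A vertex $u$ drawn from any group has $E|H^\top\mathbf 1_u|^2\le2$, so $\|g\|_\circ\le s\sqrt2$ by (3). Since $JS=\sum_ew_e(Ja_e)a_e^\top$, the sum of the singular values of $JS$ is at most $Ck$. By the arithmetic–geometric mean inequality, the product of the largest $k-1$ singular values is at most $C^k$. By (7), the smallest is therefore at least $(CK)^{-k}$.

Thus $\|x\|_*\le|\xi|\le C^m\|y\|_\circ$. Finally, $|(\Sigma x)_v|\le D_v\|y\|_\infty$, so (5) gives the sup-norm bound. ∎

For graphs, a monotone test function gives linear dependence on $m$.

**Proposition 12.** If $s=2$ and $\bar w_e\le Kw_e$ for all $e$, then $\|Ty\|_\infty\le Cm\|y\|_\infty$.

*Proof.* Fix $v$ and put $z=\Sigma^{-1}\mathbf 1_v$. Then $(Ty)_v=\sum_ew_ey(e)z_e$, so it suffices to prove $\sum_ew_e|z_e|\le Cm$.

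Let $t_G$ be a median of $z$ on $G$ under $\pi$. Define
$$\chi(a)=\sum_G\big(\operatorname{sgn}(a-t_G)+\operatorname{sgn}(a+t_G)\big),\qquad h_u=\chi(z_u).$$
The function $\chi$ is odd and nondecreasing, so $z_eh_e\ge0$ for every edge. Also,
$$\sum_ew_ez_eh_e=h^\top\Sigma z=h_v\le2q.$$

Fix a simple block $\{G,G'\}$ with independent draws $u,u'$. Put $Y=z_u$ and $Y'=-z_{u'}$. These have medians $t=t_G$ and $t'=-t_{G'}$. Given $Y'\ne t$, with probability at least $1/2$ the variable $Y$ lies weakly on the other side of $t$. Therefore
$$E\,(Y-Y')\big(\operatorname{sgn}(Y-t)-\operatorname{sgn}(Y'-t)\big)\ge\tfrac12E|Y'-t| .$$
The same expression with $t'$ in place of $t$ is at least $\frac12E|Y-t'|$. This is at least $\frac12E|Y-t|$, since a median minimizes mean absolute deviation. All other terms of $\chi$ contribute nonnegatively. Adding, we obtain
$$E\,(Y-Y')(\chi(Y)-\chi(Y'))\ge\tfrac12E|Y-Y'| .$$
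Now apply (3) and Lemma 8 with $N(a)=|z^\top a|$:
$$\sum_ew_e|z_e|\le C\sum_{B\text{ simple}}\Omega_BN_1(B)\le2C\sum_e\bar w_ez_eh_e\le4CKq.\qquad∎$$

**Remark.** Both growth rates in $m$ are correct. Let $z\in\mathbb Z^n$ take $m$ values, each $s+1$ times. For $s=2$ use the values $0,1,-2,3,\dots$, and for $s\ge3$ use $0,1,-(s-1),(s-1)^2,\dots$. The vectors $\mathbf 1_e$ with $|z_e|\le1$ span $\mathbb R^n$, by induction along the list of values.

Put $\beta=tz$ and $y(e)=z_e1\{|z_e|\le1\}$, and let $t\to\infty$. Then $\|\Sigma^{-1}\|=O(\exp t)$ and $\Sigma(z-Ty)=O(\exp(-2t))$, so $Ty\to z$. Hence $\|T\|_{\infty\to\infty}$ is asymptotically at least $m-1$ for $s=2$, and at least $(s-1)^{m-2}$ for $s\ge3$.

## 5. Proofs of Theorems 1 and 2 and their corollaries

Since $|\psi''|\le\psi'$, we have
$$\psi'(a+t)\le\exp(|t|)\,\psi'(a).\tag{9}$$

**Proof of Theorem 1.** The argument works for any $(m,K)$-envelope and any $\kappa\ge\max\{1,\|T\|_{\infty\to\infty}\}$. Lemma 7 and Propositions 11 and 12 then give the stated form.

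(a) For $\delta\in\mathbb R^n$, define $y_\delta$ by
$$\psi(\beta_e+\delta_e)-p_e=w_e\big(\delta_e+y_\delta(e)\big).$$
By Taylor's formula and (9), $|y_\delta(e)|\le\exp|\delta_e|-1-|\delta_e|\le\delta_e^2$ when $|\delta_e|\le1$. The equation $\mu(\beta+\delta)=d$ is equivalent to
$$\delta=Z-Ty_\delta .\tag{10}$$
Let $\zeta=\|Z\|_\infty\le1/(4s^2\kappa)$. On the cube $\|\delta\|_\infty\le2\zeta$ we have $\|Ty_\delta\|_\infty\le4s^2\kappa\zeta^2\le\zeta$. So the right side of (10) maps this cube continuously into itself. Brouwer's theorem gives a solution, which proves (a). It also shows that $\|\hat\beta-\beta\|_\infty\le2\zeta$. This step is deterministic and does not require $d$ to be sampled from $P_\beta$.

(b) If all $|c_e|\le1$, then the inequality $\exp t\le1+t+t^2$ on $[-1,1]$ gives
$$E\exp\Big(\sum_ec_e(X_e-p_e)\Big)\le\exp\Big(\sum_ew_ec_e^2\Big).\tag{11}$$
Let $0<a\le2/s$. By (11) and Markov's inequality,
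$$P(|d_v-\mu_v|>aD_v)\le2\exp(-a^2D_v/4).$$

Each $Z_u$ is a linear combination of the variables $X_e-p_e$ with variance $\rho_u$. Its coefficients are bounded by $s\sqrt{\rho_u\rho}\le s\rho$, because $\Sigma^{-1}$ is positive definite. With $t=a/(2\rho)$, (11) gives $E\exp(t|Z_u|)\le2\exp(t^2\rho)$. By Jensen's inequality, the same bound holds with $\sum_{u\in G}\pi_u|Z_u|$ in place of $|Z_u|$. Hence
$$P([Z]>a)\le2q\exp(-a^2/(4\rho)).$$

Since $\Sigma Z=d-\mu$, inequality (5) gives a constant $C_1\geq1$ with
$$P(\|Z\|_\infty>C_1a)\le2q\exp(-a^2/(4\rho))+2\sum_v\exp(-a^2D_v/4).\tag{12}$$
Take $a=\varepsilon/(2C_1)$ and apply (a). ∎

**Proof of Theorem 2.** For $\|h\|_\infty\le2$, (9) gives $|\psi(\beta_e+h_e)-p_e|\le Cw_e|h_e|$. Therefore
$$E_\beta\Big(\frac{dP_{\beta+h}}{dP_\beta}\Big)^2=\prod_e\Big(1+\frac{(\psi(\beta_e+h_e)-p_e)^2}{w_e}\Big)\le\exp(Ch^\top\Sigma h).\tag{13}$$

Let $\gamma$ be the supremum in the theorem. Take vectors $h_1,\dots,h_j$ of sup-norm $2\varepsilon$, at mutual sup-norm distance at least $2\varepsilon$. The events $A_i=\{\|\tilde\beta-\beta-h_i\|_\infty<\varepsilon\}$ are disjoint, and each implies $\|\tilde\beta-\beta\|_\infty\ge\varepsilon$. So $\sum_iP_\beta(A_i)\le\gamma$. Also $P_{\beta+h_i}(A_i)\ge1-\gamma$. Cauchy–Schwarz and (13) now give
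$$\gamma\ge(1-\gamma)^2\sum_i\exp(-Ch_i^\top\Sigma h_i).$$

Apply this twice. First use the $n$ vectors $2\varepsilon\mathbf 1_v$, for which $h^\top\Sigma h=4\varepsilon^2D_v$. Then use the single vector $h=2\varepsilon\Sigma^{-1}\mathbf 1_v/\rho$, where $\rho_v=\rho$. It has sup-norm $2\varepsilon$ and $h^\top\Sigma h=4\varepsilon^2/\rho$. Adding the two bounds gives $2\gamma\ge(1-\gamma)^2\Phi(C\varepsilon)$, which implies the theorem. ∎

**Proof of Corollaries 3 and 4.** By the definition of $r$, for $t\ge2$,
$$\Phi(tr)\le\exp(-t^2)+\sum_{k\ge1}(k+1)^{-t^2}\le3\cdot2^{-t^2}.\tag{14}$$
Also $\Phi(r/\sqrt2)\ge1/3$. Indeed, either $\rho\ge r^2/2$, and the first term of $\Phi$ is at least $\exp(-1)$, or $D_{(k)}r^2/2\le\log(k+1)$ for some $k$, and the sum is at least $k/(k+1)$.

By Theorem 2, every estimator therefore has error at least $\min\{1/2,cr\}$ with probability bounded below by an absolute constant, at some point of $\mathcal N$. This proves that (3) implies (1) in Corollary 3, and it proves the optimality claim.

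For $\beta'\in\mathcal N$, (9) shows that each $w_e$ changes by a factor of at most $\exp s$. So $r(\beta')\asymp r(\beta)$, and $\exp(s)\bar w$ is an $(m,K\exp(2s))$-envelope for $\beta'$. If $r\to0$, Theorem 1(b) for this envelope and (14) give error $O_P(r)$ uniformly over $\mathcal N$. Thus (1) implies (2), and trivially (2) implies (3).

In Corollary 4, $\kappa=Cm=O(\log n)$. Take $\varepsilon=t(r+\sqrt{\rho\log m})$ with $t$ fixed. Then $\kappa\varepsilon=O(\sqrt{\rho\log^3n})\to0$. By (14), the bound in Theorem 1(b) tends to zero as $t\to\infty$, uniformly in $n$. ∎

## 6. Explicit rates

**Proof of Theorem 5.** Use the $(1,K)$-envelope with $\lambda_v=\exp\beta_v$ and $\omega=1$. Part (a) follows from the proofs in Section 5.

(b) Since $w_e\le p_e\le\bar w_e$, the envelope inequality at $\mathbf 1_v$ gives $D_v\asymp\mu_v$. We use the formula $\rho_v=\max_{x\neq0}x_v^2/(x^\top\Sigma x)$.

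Let $u$ attain the minimum defining $\nu$, and put $g=\mathbf 1-s\mathbf 1_u$. Then $g_e=s\,1\{u\notin e\}$, so $g^\top\Sigma g\le s^2\nu$. Also $|g_v|\ge1$ for all $v$. Hence $\rho_v\ge\max\{1/D_v,\,1/(s^2\nu)\}$.

For the upper bound, list the $s+1$ groups as $G_0,\dots,G_s$ in decreasing order of mass. The least weight of a simple block is $\Omega_{\min}=\Lambda_{G_1}\cdots\Lambda_{G_s}$. We claim that $\nu\le C\Omega_{\min}$.

* If $|G_0|\ge2$, all masses are within a factor 2 by (2). Then every block has weight at most $2^s\Omega_{\min}$.
* If $G_0$ is a single vertex, consider a block avoiding $G_0$. Replace its repeated occurrences by the missing groups among $G_1,\dots,G_s$. By (2), the block has weight at most $2^s\Omega_{\min}$.

There are at most $(s+1)^s$ blocks, so the claim follows from (3) in both cases.

The incidence matrix of simple blocks and groups is the all-ones matrix minus the identity. Its singular values are at least 1, so (6) gives
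$$Kx^\top\Sigma x\ge\Omega_{\min}\sum_G\bar x_G^2+\sum_G\Omega_G\operatorname{Var}_G(x).\tag{15}$$
For $v\in G$ we have $x_v^2\le2\bar x_G^2+2\operatorname{Var}_G(x)/\pi_v$. With (4) and (15), this yields $\rho_v\le C(1/\nu+1/D_v)$. The formulas for $r$ and $V$ follow.

(c) We first show that
$$E\|Z\|_*^2\le CV/n.\tag{16}$$
Let $G^*$ be a group with the most vertices. For $n>s+1$ it is not a singleton, so (2) gives $\Omega_{G^*}\le2\Omega_G$ for all $G$. By (b) and (4),
$$E\|Z\|_*^2\le\sum_v\pi_v\rho_v\le\frac C\nu+C\sum_G\frac{|G|}{\Omega_G}\le\frac C\nu+\frac{Cn}{\Omega_{G^*}} .$$
On the other hand, $V\ge cn/\nu$, and
$$V\ge\sum_{v\in G^*}\frac1{D_v}\ge\frac{|G^*|^2}{\sum_{v\in G^*}D_v}\ge\frac{cn^2}{\Omega_{G^*}} .$$
This proves (16).

By (12) and (14), $\zeta=\|Z\|_\infty=O_P(r)=o_P(1)$. Work on the event that $\zeta$ is below a sufficiently small constant. Put $\delta=\hat\beta-\beta$ and $R=Z-\delta=Ty_\delta$.

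We have $|y_\delta(e)|\le2s\zeta|\delta_e|$, so (3) gives $\|y_\delta\|_\circ\le C\zeta\|\delta\|_*$. Proposition 11 gives $\|R\|_*\le C\zeta\|\delta\|_*$, and therefore $\|\delta\|_*\le2\|Z\|_*$. By (4),
$$|(\Sigma R)_v|\le\sum_{e\ni v}w_e|y_\delta(e)|\le C\zeta D_v(|\delta_v|+\|\delta\|_*).$$
Apply (5) to $R$, use $|\delta_v|\le|Z_v|+|R_v|$, and absorb the term $C\zeta|R_v|$ into the left side. This gives
$$|R_v|\le C\zeta\,(|Z_v|+\|Z\|_*)\qquad\text{for all }v.$$

With (16) and $E\|Z\|_2^2=V$, we obtain $\|R\|_2=o_P(\sqrt V)$ and $R_v=o_P(\sqrt{\rho_v+V/n})$. Finally, $Z_v/\sqrt{\rho_v}$ has variance 1 and is a sum of independent centered terms bounded by $s\sqrt\rho\to0$. Lindeberg's theorem completes the proof of (c).

(d) We use the methods of Le Cam and Assouad (see [12]). Let $c_0>0$ be small enough that all parameters below lie within sup-norm distance $r$ of $\beta$.

By (13), for small $c_0$ the laws at $\beta$ and $\beta+c_0g/\sqrt\nu$ have total variation distance at most $1/2$. These two parameters are at squared distance at least $c_0^2n/\nu$. So at one of them the squared error is at least $c_0^2n/(4\nu)$ with probability at least $1/4$.

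Next let $\beta^\sigma_v=\beta_v+c_0\sigma_v/\sqrt{D_v}$, with $\sigma$ uniform on $\{\pm1\}^n$. By (9) and (13), flipping one sign changes the law by at most $1/2$ in total variation. Hence $\operatorname{sgn}(\tilde\beta_v-\beta_v)\ne\sigma_v$ with probability at least $1/4$, for each $v$. The squared error is at least
$$L=c_0^2\sum_vD_v^{-1}\,1\{\operatorname{sgn}(\tilde\beta_v-\beta_v)\ne\sigma_v\}.$$
We have $L\le L_0:=c_0^2\sum_vD_v^{-1}$ and $EL\ge L_0/4$, so $P(L\ge L_0/8)\ge1/8$. By (b), one of the two constructions proves (d). ∎

**Power laws are unsaturated.** Let $\theta_v=\theta_n(n/v)^\alpha$ as in Section 2, with $n\ge4s$, and let $U=\{v:v>n/2\}$. Constants here depend on $s$ and $\alpha$.

Given $e=\{v_1,\dots,v_s\}$, choose distinct $u_1,\dots,u_s$ uniformly from $U\setminus e$. Let $f=\{u_1,\dots,u_s\}$, and let $f_i$ be $f$ with $u_i$ replaced by $v_i$. Then $x_e=\sum_ix_{f_i}-(s-1)x_f$. Squaring and averaging gives
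$$x_e^2\le Cn^{1-s}\sum_{v\in e}\ \sum_{f\ni v,\ f\setminus v\subset U}x_f^2+Cn^{-s}\sum_{f\subset U}x_f^2 .$$
Multiply by $\exp\beta_e$ and sum over $e$. Using $\|\theta\|_1\le n\theta_n/(1-\alpha)$ and $\theta_u\ge\theta_n$, we get
$$\sum_e\exp(\beta_e)x_e^2\le C\sum_{f:\,|f\setminus U|\le1}\exp(\beta_f)x_f^2 .$$
Every edge on the right has $\exp\beta_f\le\theta_1(2\theta_n)^{s-1}\le2^{s-1}$, so $\exp\beta_f\le Cw_f$. Thus $\beta$ is unsaturated.

It follows that $\mu_v\asymp\theta_v(n\theta_n)^{s-1}$. Counting edges inside $U$ gives $\nu\gtrsim n\mu_{(1)}$. Theorem 5(b) then gives $r^2\asymp\log n/\mu_{(1)}$.

## 7. The existence threshold

**Proof of Theorem 6.** If $d_v=0$ for some $v$, then $\mu(\hat\beta)=d$ has no solution. For the converse we may pass to subsequences. If $\bar\mu\ge\log^2n$, then $r\to0$, and the MLE exists with high probability by Theorem 5. So assume $\bar\mu\le\log^2n$.

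By (11), and by Markov's inequality with $E|d_v/\mu_v-1|\le\mu_v^{-1/2}$, with probability $1-o(1)$ we have
$$\max_vd_v\le\log^3n,\qquad\frac1n\sum_v|d_v/\mu_v-1|\le\bar\mu^{-1/4}.$$
Fix such a vector $d$ with $\min_vd_v\ge1$. The MLE need not be close to $\beta$, so we expand around a different point. Put
$$\theta_v=\exp\beta_v,\qquad\theta'_v=\theta_vd_v/\mu_v,\qquad\beta'_v=\log\theta'_v .$$
Then $\|\theta'\|_1=(1+o(1))\|\theta\|_1$, $\theta'_{\max}\to0$ and $\theta'_{\max}/\|\theta'\|_1\to0$. Consequently, uniformly in $v$,
$$\mu_v(\beta')=(1+o(1))\,\theta_v'\,\|\theta'\|_1^{s-1}/(s-1)!\,.$$
The same formula holds without primes, so $\mu_v(\beta')=(1+o(1))d_v$.

For large $n$ the vector $\beta'$ is 4-unsaturated. From here on, $\Sigma$, $D_v$ and the groups refer to $\beta'$. Put $Z'=\Sigma^{-1}(d-\mu(\beta'))$. We have shown that $|(\Sigma Z')_v|\le\eta D_v$ for all $v$, with $\eta=o(1)$.

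The heaviest group is not a singleton, because $\theta'_{\max}/\|\theta'\|_1\to0$. By (2), $\Omega_G\asymp\Omega_{\min}$ for every $G$. Now (15) and (4) give
$$c\,\Omega_{\min}\|Z'\|_*^2\le Z'^\top\Sigma Z'\le\eta\sum_vD_v|Z'_v|\le C\eta\,\Omega_{\min}\|Z'\|_* .$$
So $\|Z'\|_*\le C\eta$, and (5) gives $\|Z'\|_\infty\le C\eta=o(1)$. The deterministic statement Theorem 1(a), applied at $\beta'$ with its $(1,4)$-envelope, shows that the MLE exists.

In the homogeneous case, the $j$th factorial moment of the number of isolated vertices is
$$n(n-1)\cdots(n-j+1)\,(1-p)^{\binom ns-\binom{n-j}s}\longrightarrow\exp(-jt).$$
So this number is asymptotically Poisson with mean $\exp(-t)$, which gives the last claim. ∎

## 8. Scope

When the number of levels grows, Theorem 1 requires $\varepsilon\lesssim1/m$ for graphs and $\varepsilon\lesssim C^{-m}$ for $s\ge3$. The remark in Section 4 shows that the operator bounds have the right growth. We do not claim that these restrictions are necessary for the MLE itself.

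The existence result of [13] also covers incomplete designs and some many-level parameters that our conditions exclude. The single-coordinate results of [4] hold even in regimes where the MLE does not exist. Our theorems do not subsume those statements.
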